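\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title[Sobolev regions of elliptic operators]{Second order elliptic operators with complex coefficients and prescribed behavior in $L^p$, Sobolev and Hardy spaces}
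\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a divergence form elliptic operator on $\RR^n$, $n\ge2$, with complex bounded measurable coefficients. Hofmann, Mayboroda and McIntosh characterized the Hardy space $H^p_L$ by the Riesz transform for $p$ in an explicit interval. They deduced that $L$ has a bounded functional calculus in the Sobolev spaces $\dot F^{p,2}_s$ indexed by an explicit polygon.

We find all sets of indices $(s,1/p)$, with $|s|\le1$ and $p>n/(n+s+1)$, that occur as the exact region of such an operator. They are the relatively open convex sets that contain the $L^2$ segment and are compatible with Sobolev embedding. Each of them is attained with smooth coefficients. In particular, we determine all possible ranges of the Riesz transform characterization, and all relations between their endpoints and those of the heat semigroup.
\end{abstract}

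\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$, and let $A$ be a bounded measurable field of complex $n\times n$ matrices on $\RR^n$, with $\re A\xi\cdot\bar\xi\ge c|\xi|^2$ for all $\xi\in\CC^n$ and some $c>0$. This paper concerns the operator
\[
L:=-\dv(A\nabla),
\]
and the Sobolev spaces in which it behaves like the Laplacian $\Delta:=-\dv\nabla$. We write $H^p$ for the classical Hardy space, so that $H^p=L^p$ when $p>1$.

By the solution of the Kato problem \cite{Kato} and interpolation, $\Delta^{s/2}L^{-s/2}$ is an isomorphism of $L^2$ for $|s|\le1$. Auscher \cite{A} organized the $L^p$ theory around the endpoints $p_\pm(L)$ of the interval on which $e^{-tL}$ is uniformly bounded, and the upper endpoint $q_+(L)$ of the corresponding interval for $\sqrt t\,\nabla e^{-tL}$. Hofmann, Mayboroda and McIntosh \cite{HMM} developed the Hardy spaces $H^p_L$ adapted to $L$ and proved that
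\begin{equation}\label{riesz}
\|h\|_{H^p_L}\approx\|\nabla L^{-1/2}h\|_{H^p},\qquad \frac{np_-(L)}{n+p_-(L)}<p<q_+(L).
\end{equation}
From this they obtained a bounded functional calculus in $\dot F^{p,2}_s$ for $(s,1/p)$ in a polygon determined by the critical exponents of $L$ and $L^*$. Using an example of Frehse \cite{F}, they also identified the largest region that is common to all operators.

Auscher and Egert \cite{AE} extended this theory to systems. They also let $p_-(L)$ go down to $n/(n+1)$, by considering boundedness on $H^p$, and we adopt that convention from now on. They show that the upper bound in \eqref{riesz} is necessary. The lower bound remains a sufficient condition in \cite{AE}, as does the polygon in \cite{AE,AH}. These works leave open which regions actually occur for individual operators. We answer that question.

\subsection{The region of an operator}
We use the coordinate $y=1/p$ and the set of indices
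\[
\cS:=\{(s,y):\ |s|\le1,\ 0<y<1+(1+s)/n\},
\]
whose upper boundary is the one used in \cite{AH} for $L=\Delta$. Let $\cR(L)$ be the set of $(s,1/p)\in\cS$ such that
\begin{equation}\label{ident}
\|h\|_{H^p_L}\approx\|\Delta^{s/2}L^{-s/2}h\|_{H^p}\qquad\text{for all }h\in L^2,
\end{equation}
infinite values being allowed. For $s=0$ this says that $H^p_L=H^p$. For $s=1$ it is the Riesz transform characterization \eqref{riesz}. Our main result is the following.

\begin{theorem}\label{main}
A set $\cR\subset\cS$ equals $\cR(L)$ for some $L$ if and only if it has the following two properties.
\begin{enumerate}
\item[(a)] $\cR$ is convex, relatively open in $\cS$, and contains $[-1,1]\times\{1/2\}$.
\item[(b)] Let $(s,y)\in\cR$ and $(s',y')\in\cS$ satisfy $s-ny=s'-ny'$. If $y$ lies between $1/2$ and $y'$, or if $y,y'\ge1$, then $(s',y')\in\cR$.
\end{enumerate}
The coefficients of $L$ may be taken in $C^\infty(\RR^n)$.
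\end{theorem}

Thus $\cR(L)$ need not be a polygon, and its parts $p<2$ and $p>2$ are independent of each other.

\subsection{The profile of an operator}
For $2\le q\le\infty$ put $d=d(q):=n/2-n/q$. Let $\sigma_L(1/q)$ be the supremum of all $s\in[-d,1]$ for which
\begin{equation}\label{profile}
\|e^{-t^2L}f\|_{\dot B^{q,\infty}_s}\le Ct^{-s-d}\|f\|_2,\qquad t>0,\ f\in L^2.
\end{equation}
Set $\sigma_L(y):=1$ for $y>1/2$, and $\sigma_L(y):=\sigma_L(0)+ny$ for $y<0$. We call $\sigma_L$ the \emph{profile} of $L$.

A pair $(\sigma,q)$ is \emph{admissible} if $2<q\le\infty$ and $\sigma:\RR\to\RR$ is concave, equal to $1$ on $[1/q,\infty)$, and of slope $n$ on $(-\infty,0]$. Given two admissible pairs, let $\cR(\sigma_1,q_1;\sigma_2,q_2)$ consist of those $(s,y)\in\cS$ for which
\[
\big(s<\sigma_1(y)\ \text{ or }\ y>1/q_1\big)\quad\text{and}\quad
\big(-s<\sigma_2(1-y)\ \text{ or }\ 1-y>1/q_2\big).
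\]
The second alternative in each bracket matters only when $|s|=1$.

Let $\cZ$ be the space of Schwartz functions whose Fourier transforms have compact support away from $0$. Fix a sector $\Sigma=\{|\arg z|<\mu\}$, with $\mu<\pi/2$ larger than the angle of $L$. We say that $L$ has a \emph{bounded calculus} in $\dot F^{p,2}_s$ if $\|\varphi(L)f\|_{\dot F^{p,2}_s}\le C\|\varphi\|_\infty\|f\|_{\dot F^{p,2}_s}$ for $f\in\cZ$ and $\varphi\in H^\infty(\Sigma)$.

\begin{theorem}\label{direct}
For every $L$, the pair $(\sigma_L,q_+(L))$ is admissible, and
\[
\cR(L)=\cR\big(\sigma_L,q_+(L);\sigma_{L^*},q_+(L^*)\big).
\]
This is exactly the set of $(s,1/p)\in\cS$ for which $L$ has a bounded calculus in $\dot F^{p,2}_s$. The set on which $e^{-tL}$ is uniformly bounded in $\dot F^{p,2}_s$ has the same interior.
\end{theorem}

Theorem \ref{direct} reduces Theorem \ref{main} to an inverse problem, whose solution is the heart of the paper.

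\begin{theorem}\label{inverse}
For any admissible pairs $(\sigma_1,q_1)$ and $(\sigma_2,q_2)$ there is an operator $L$ with $C^\infty$ coefficients such that
\[
\sigma_L=\sigma_1,\qquad q_+(L)=q_1,\qquad \sigma_{L^*}=\sigma_2,\qquad q_+(L^*)=q_2 .
\]
\end{theorem}

\subsection{The range of the Riesz transform characterization}
By Theorem \ref{direct}, the set of $p>n/(n+2)$ for which the norms in \eqref{riesz} are equivalent is an open interval $(r_-(L),q_+(L))$.

\begin{corollary}\label{exponents}
Four numbers $r_-,p_-,q_+,p_+$ are the exponents $r_-(L)$, $p_-(L)$, $q_+(L)$, $p_+(L)$ of some $L$ if and only if
\[
\frac n{n+1}\le p_-<\frac{2n}{n+2},\qquad 2<q_+\le\infty,\qquad
0\le\frac1{p_+}\le\max\Big\{0,\frac1{q_+}-\frac1n\Big\},
\]
and either $p_-\le1$ and $1/r_-=1/p_-+1/n$, or $p_->1$ and
\[
\frac1{p_-}+\frac1n\ \le\ \frac1{r_-}\ <\
\begin{cases}
1+\dfrac{4-3p_-}{n(2-p_-)},& p_-\le 4/3,\\[8pt]
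\dfrac2{p_-}-\dfrac12,& p_-\ge4/3.
\end{cases}
\]
\end{corollary}

For instance, if $n\ge7$ and $p_-(L)=3/2$, then \eqref{riesz} stops at $3n/(2n+3)$. The true endpoint can be any number in $(6/5,\,3n/(2n+3)]$.

\subsection{The method}
Counterexamples are usually built around one singular solution. To prescribe a region exactly, we must control \emph{all} solutions of both $L$ and $L^*$, at all scales. In Section \ref{s4} we construct a spherical shell that is invisible to affine functions. It amplifies the gradient of $x_1+ix_2$ by any prescribed factor, up to nearly the largest power allowed by the energy estimate. It damps every other mode of $L$, and every mode of $L^*$. In Section \ref{s5} we nest these shells along trees, one for each supporting line of the profile and each depth.

Several ideas come from earlier work. Neutral inclusions go back to Hashin and Shtrikman \cite{HS}, and nested radial inclusions were used by Astala \cite{As} to attain sharp distortion exponents. That a scalar complex equation can have nearly critical homogeneous solutions is due to Frehse \cite{F}. Lemma \ref{lip} is a large-scale Lipschitz estimate in the manner of \cite{AL,AS}. The passage from local solutions to global bounds is in the spirit of Shen \cite{Sh}. Section \ref{s3} uses the tent space method of \cite{CMS,HMM,AE} and randomization as in \cite{CDMY}.

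We make no claim about indices outside $\cS$, or about which regions occur for real coefficients.

\section{Preliminaries.}\label{s2}

We write
\[
\la g\ra_r(x):=\Big(\fint_{B(x,r)}|g|^2\Big)^{1/2},\qquad [u]_E:=\Big(\fint_E|\nabla u|^2\Big)^{1/2},\qquad \cM_ag:=(\cM|g|^a)^{1/a},
\]
where $\cM$ is the Hardy--Littlewood maximal operator. For a cube $Q$ of side $\ell(Q)$, put $S_0(Q)=Q$ and $S_j(Q)=2^jQ\setminus2^{j-1}Q$.

Let $P_j$ be Littlewood--Paley operators with $\sum P_j=I$. Then $\|f\|_{\dot B^{q,\infty}_s}=\sup_j2^{js}\|P_jf\|_q$ and
\[
\|f\|_{\dot F^{p,2}_s}=\Big\|\Big(\sum_j|2^{js}P_jf|^2\Big)^{1/2}\Big\|_p\approx\|\Delta^{s/2}f\|_{H^p}.
\]
Standard facts about these spaces may be found in \cite{T}. In particular, $\cZ$ is dense in $L^2\cap H^p$. We fix $\psi(z):=z^{2n}e^{-z}$ and use the following known results.

\smallskip\noindent(F1) \emph{Gaffney estimates} \cite{A}. A family $S_t$ is \emph{Gaffney at scale $t$} if
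\[
\|S_tf\|_{L^2(F)}\le Ce^{-c\dist(E,F)^2/t^2}\|f\|_2\qquad\text{for $f$ supported in $E$.}
\]
Examples are $(t^2L)^ke^{-t^2L}$, $t\nabla(t^2L)^ke^{-t^2L}$, their adjoints and their products. In particular $\psi(t^2L)=S_t\,t\nabla=t\dv S_t'$ with Gaffney families $S_t,S_t'$. A Gaffney family is bounded for the norms $\|\la\cdot\ra_t\|_q$.

\smallskip\noindent(F2) \emph{Tent spaces} \cite{CMS}, \cite[Section 3]{HMM}. Put $\|F\|_{T^p}:=\|(\int_0^\infty\la F(t)\ra_t^2\,dt/t)^{1/2}\|_p$. These spaces interpolate, and $(T^p)^*=T^{p'}$ for $1<p<\infty$. Gaffney families act boundedly on them, by change of aperture. For $p\le1$, a bounded operator on $T^2$ is bounded on $T^p$ if it is uniformly bounded on atoms. An atom is a function $F$ supported in $Q\times(0,\ell(Q))$ with $\|F\|_{T^2}\le|Q|^{1/2-1/p}$.

\smallskip\noindent(F3) \emph{Hardy spaces} \cite[Sections 4, 8, 9]{HMM}. Let $p>n/(n+2)$ and $\eta(z)=z^ae^{-bz}$, with $a\ge2n-1/2$ and $b>0$. Put
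\[
Q_{\eta,L}h(t):=\eta(t^2L)h,\qquad \pi_{\eta,L}F:=\int_0^\infty\eta(t^2L)F(t)\,\frac{dt}t .
\]
For $h\in L^2$ one has $\|h\|_{H^p_L}\approx\|Q_{\eta,L}h\|_{T^p}$, and $\pi_{\eta,L}Q_{\eta,L}$ is a nonzero multiple of the identity. The operator $\pi_{\eta,L}$ maps $T^p$ to $H^p_L$. Thus $H^p_L$ may be realized as the range of a projection of $T^p$, and these spaces form a complex interpolation scale. The operator $L$ has a bounded calculus in $H^p_L$. Moreover $H^p_\Delta=H^p$, and $H^p_L=L^p$ for $2\le p<p_+(L)$.

\smallskip\noindent(F4) \emph{Gradient bounds} \cite{A}. We have $q_+(L)>2$, and $q_+(L)<p_+(L)$ if $q_+(L)<\infty$. Let $2\le q<\infty$. The estimate $\|\nabla e^{-t^2L}f\|_q\lesssim t^{-1-d}\|f\|_2$ holds if $q<q_+(L)$, and it implies $q\le q_+(L)$. The Riesz transform is bounded on $L^q$ if and only if $q<q_+(L)$.

\begin{lemma}\label{adm}
The pair $(\sigma_L,q_+(L))$ is admissible. The estimate \eqref{profile} holds whenever $-d\le s<\sigma_L(1/q)$, and $\sigma_L(1/q)\ge1-d$.
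\end{lemma}

\begin{proof}
The set of $(s,1/q)$ satisfying \eqref{profile} is convex, by H\"older's inequality. By Bernstein's inequality it is stable under $(s,y)\mapsto(s-n\delta,y-\delta)$ for $0\le\delta\le y$. It contains $(0,1/2)$ and, by (F4), the points $(1,1/q)$ with $2\le q<q_+(L)$. All assertions follow.
\end{proof}

Note that $\sigma_\Delta(y)=\min\{1,1+ny\}$. By concavity, an admissible $\sigma$ is strictly increasing on the set where $\sigma<1$.

\section{Riesz transforms and functional calculus in Sobolev spaces.}\label{s3}

In this section we prove Theorem \ref{direct}. Let $(L_0,L_1)$ be either $(L,\Delta)$ or $(\Delta,L)$. Then \eqref{ident} says that
\begin{equation}\label{one}
\|L_1^{s/2}L_0^{-s/2}h\|_{H^p_{L_1}}\le C\|h\|_{H^p_{L_0}},\qquad h\in L^2,
\end{equation}
holds for both choices. Put $\psi_\pm(z)=z^{\pm s/2}\psi(z)$ and
\[
\Phi:=Q_{\psi_-,L_1}L_1^{s/2}L_0^{-s/2}\pi_{\psi_+,L_0}.
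\]
This operator is bounded on $T^2$. By (F3), \eqref{one} is equivalent to its boundedness on $T^p$. On compactly supported functions,
\[
\Phi=\int_0^\infty\rho^s\,\Theta_\rho\,\frac{d\rho}\rho,\qquad
\Theta_\rho F(t):=\psi(t^2L_1)\psi(\rho^2t^2L_0)F(\rho t).
\]
The adjoint of $\Theta_\rho$ is the operator $\Theta_{1/\rho}$ of the pair $(L_1^*,L_0^*)$. Hence, for $1<p<\infty$,
\begin{equation}\label{dual}
\text{\eqref{one} holds for }(L_0,L_1,s,p)\iff\text{it holds for }(L_1^*,L_0^*,-s,p').
\end{equation}

\begin{proposition}\label{suff}
Let $(s,1/p)\in\cS$ and $p<2$. If $-s<\sigma_{L_1^*}(1-1/p)$, then \eqref{one} holds. In particular, it holds for the pair $(L,\Delta)$ whenever $s>-1$.
\end{proposition}

\begin{proof}
By (F1), $\psi(t^2L_1)\psi(\tau^2L_0)$ is $\min\{t/\tau,\tau/t\}$ times a Gaffney family at scale $\max\{t,\tau\}$. Write $\Phi=\Phi^++\Phi^-$, according to whether $\rho\ge1$ or $\rho<1$. Since $s>-1$, the part $\Phi^-$ is bounded on $T^2$, and hence so is $\Phi^+$.

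\step{I} We claim that, for either pair,
\begin{equation}\label{theta}
\|\Theta_\rho\|_{T^r\to T^r}\lesssim\rho^{-\gamma}\qquad\text{if }2<r<\infty,\quad \rho\ge1,\quad \gamma<\sigma_{L_0}(1/r).
\end{equation}
Choose $q\in(r,\infty)$ and $\gamma_1$ with $\max\{\gamma,-d\}<\gamma_1<\sigma_{L_0}(1/q)$. Put $\tau=\rho t$ and $W=\psi(t^2L_1)\psi(\tau^2L_0)$. Then
\[
\|\la Wg\ra_t\|_q\lesssim\rho^{-\gamma_1}\tau^{-d}\|g\|_2 .
\]
If $L_1=\Delta$, this follows from \eqref{profile}. If $L_0=\Delta$, it follows from $\psi(t^2L)=S_t\,t\nabla$ and Young's inequality.

Tile $\RR^n$ by cubes $P$ of diameter $\tau$, and put $e_{PP'}=e^{-c\dist(P,P')^2/\tau^2}$. The Gaffney estimate bounds $\|\la W1_{P'}g\ra_t\|_{L^q(P)}$ by $Ct^{-d}e_{PP'}\|g\|_{L^2(P')}$. Taking a geometric mean of the two bounds and decreasing $c$, we get
\[
\|\la W1_{P'}g\ra_t\|_{L^q(P)}\lesssim\rho^{-\gamma}\tau^{-d}e_{PP'}\|g\|_{L^2(P')}.
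\]
Let $w\ge0$ and $a=(q/2)'$, so that $2d=n/a$. H\"older's inequality on each $P$ gives
\[
\int\la Wg\ra_t^2\,w\lesssim\rho^{-2\gamma}\sum_{P,P'}e_{PP'}\|g\|_{L^2(P')}^2\Big(\fint_Pw^a\Big)^{1/a}
\lesssim\rho^{-2\gamma}\int\la g\ra_\tau^2\,\cM_aw .
\]
Take $g=F(\tau)$ and integrate with respect to $dt/t$. Since $\cM_a$ is bounded on $L^{(r/2)'}$, we obtain \eqref{theta}.

\step{II} We show that $\Phi^+$ is bounded on $T^p$. By interpolation we may assume $p\le1$. Let $F$ be an atom on $Q$, put $\ell=\ell(Q)$, and let $v_\tau=\tau\psi(\tau^2L_0)F(\tau)$. Then $\Phi^+F(t)=0$ for $t>\ell$, and otherwise
\[
\Phi^+F(t)=\int_t^\ell(t/\tau)^{1-s}\,t^{-1}\psi(t^2L_1)v_\tau\,\frac{d\tau}\tau .
\]
For $j\ge4$, let $\chi$ be a smooth cut-off that vanishes on $2^{j-3}Q$ and equals $1$ off $2^{j-2}Q$. The Kato estimate gives
\[
\int_0^\infty\|t^{-1}\psi(t^2L_1)v\|_2^2\,\frac{dt}t\lesssim\|\nabla v\|_2^2 .
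\]
We apply this to $\chi v_\tau$, and the Gaffney estimate to $(1-\chi)v_\tau$. The result is
\[
\Big(\int_0^\tau\|t^{-1}\psi(t^2L_1)v_\tau\|^2_{L^2(S_j(Q))}\frac{dt}t\Big)^{1/2}\lesssim e^{-c4^j\ell^2/\tau^2}\|F(\tau)\|_2 .
\]
By Minkowski's inequality, $\|1_{S_j(Q)}\Phi^+F\|_{T^2}\lesssim e^{-c4^j}\|F\|_{T^2}$. For $j\le3$ this follows from boundedness on $T^2$. H\"older's inequality and summation in $j$ give $\|\Phi^+F\|_{T^p}\lesssim1$.

\step{III} We turn to $\Phi^-$. The dual of \eqref{theta} reads
\[
\|\Theta_\rho\|_{T^{p_1}\to T^{p_1}}\lesssim\rho^\gamma\qquad\text{if }1<p_1<2,\quad\rho\le1,\quad\gamma<\sigma_{L_1^*}(1-1/p_1).
\]
This settles the case $p>1$.

If $p\le1$, the hypothesis allows us to choose $p_1$ near $1$ and such a $\gamma$ with $\eps:=s+\gamma-n(1/p-1/p_1)>0$. Let $\Phi_k$ be the part of $\Phi^-$ with $2^{-k-1}\le\rho<2^{-k}$. For an atom $F$ on $Q$, the function $\Phi_kF$ vanishes for $t>2^{k+1}\ell(Q)$. Put $G_{jk}=1_{S_j(2^{k+1}Q)}\Phi_kF$. We use H\"older's inequality, once with the $T^{p_1}$ bound and once with the Gaffney bound, to get
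\[
\|G_{jk}\|_{T^p}\lesssim\min\big\{2^{jn/p}2^{-\eps k},\ 2^{(j+k)n/p}e^{-c4^j}\big\}\lesssim2^{-j-\eps'k}
\]
for some $\eps'>0$. It remains to sum the $p$-th powers.
\end{proof}

\begin{proposition}\label{nec}
Let $(s,1/p)\in\cS$. If $e^{-tL}$ is uniformly bounded in $\dot F^{p,2}_s$, then $s\le\sigma_L(1/p)$ and $-s\le\sigma_{L^*}(1-1/p)$.
\end{proposition}

\begin{proof}
Let $2\le q\le\infty$ and $a\le1$. We claim that
\begin{equation}\label{weak}
\|e^{-tL}f\|_{\dot B^{q,\infty}_a}\le C\|f\|_{\dot W^{a+d,2}}\qquad(f\in\cZ,\ t>0)
\end{equation}
implies $a\le\sigma_L(1/q)$. We may assume $a+d>0$. Then \eqref{weak} extends to $f\in W^{a+d,2}$.

Fix $j$, and let $m(t)=2^{ja}t^{a+d}\|P_je^{-t^2L}\|_{L^2\to L^q}$. This function is bounded on bounded intervals. Write $e^{-t^2L}f=e^{-(t/2)^2L}g$, and split $g=g_0+g_1$ sharply at the frequency $|\xi|=(\eps t)^{-1}$. Then
\[
\|g_0\|_{\dot W^{a+d,2}}\lesssim(\eps t)^{-a-d}\|f\|_2,\qquad\|g_1\|_2\le\eps t\|\nabla g\|_2\lesssim\eps\|f\|_2 .
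\]
Hence $m(t)\le C\eps^{-a-d}+C\eps\,m(t/2)$. For small $\eps$ this bounds $m$ independently of $j$, and the claim follows.

If $p\ge2$, the embeddings $\dot W^{s+d,2}\subset\dot F^{p,2}_s\subset\dot B^{p,\infty}_s$ give \eqref{weak} with $(a,q)=(s,p)$. If $p<2$, the semigroup maps $\dot F^{p,2}_s$ into $\dot W^{s-n/p+n/2,2}$. Duality then gives \eqref{weak} for $L^*$, with $(a,q)=(-s,p')$ if $p>1$ and $(a,q)=(n(1/p-1)-s,\infty)$ if $p\le1$. In each case the other inequality of the proposition is trivial.
\end{proof}

\begin{proposition}\label{calc}
A point $(s,1/p)\in\cS$ lies in $\cR(L)$ if and only if $L$ has a bounded calculus in $\dot F^{p,2}_s$.
\end{proposition}

\begin{proof}
On $\cR(L)$ we have $\|f\|_{\dot F^{p,2}_s}\approx\|L^{s/2}f\|_{H^p_L}$, so the calculus is bounded by (F3). For the converse it suffices to prove
\begin{equation}\label{cgoal}
\|L^{s/2}f\|_{H^p_L}\lesssim\|f\|_{\dot F^{p,2}_s},\qquad f\in\cZ .
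\end{equation}
Indeed, density and Fatou's lemma then give \eqref{one} for $(\Delta,L)$. For $(L,\Delta)$ we use Proposition \ref{suff} if $p\le1$. If $p>1$, we apply \eqref{cgoal} to $(L^*,-s,p')$ and use \eqref{dual}.

Let $\psi_k=\psi(4^{-k}L)$ and $\|(G_k)\|_*=\|(\sum_k\la G_k\ra_{2^{-k}}^2)^{1/2}\|_p$. For $\tau\le t\le2\tau$, the operator $\psi(t^2L)^m$ is a Gaffney family times $\psi(\tau^2L)^m$. Hence $\|h\|_{H^p_L}\approx\|(\psi_k^mh)\|_*$ for $m=1,3$.

We next show that, for some $\eps>0$,
\begin{equation}\label{tails}
\|(\psi_kP_{k+j}\psi_kG_k)_k\|_*\lesssim2^{-\eps|j|}\|(G_k)\|_* .
\end{equation}
Put $t=2^{-k}$. For $j\le0$, use $\psi_k=S_t\,t\nabla=t\dv S_t'$. For $j\ge0$, use that $t\nabla\psi_k$ and $\psi_kt\dv$ are Gaffney. In both cases $\psi_kP_{k+j}\psi_k=4^{-|j|}S\,\Omega\,S'$, where $S,S'$ are Gaffney at scale $t$. Here $\Omega$ is convolution with a fixed Schwartz kernel, dilated to scale $2^{-j}t$ and normalized in $L^1$. Decomposing into cubes of side $t$ and using $\ell^a\subset\ell^1$, we find for $0<a\le1$ that
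\[
\la\Omega g\ra_t\lesssim\max\{1,2^{-jn(1/a-1)}\}\,\cM_a\la g\ra_t .
\]
With $n/(n+2)<a<\min\{p,1\}$, the Fefferman--Stein inequality gives \eqref{tails}.

Now let $h=L^{s/2}f$ and $\eta(z)=z^{s/2}\psi(z)^2$, so that $\psi_k^2h=2^{ks}\eta(4^{-k}L)f$. For fixed $j$, we use Peetre's maximal inequality, Khintchine's inequality and the bounded calculus:
\begin{multline*}
\|(\psi_kP_{k+j}\psi_k^2h)_k\|_*^p\lesssim_j\Big\|\Big(\sum_{i,k}|2^{is}P_i\eta(4^{-k}L)f|^2\Big)^{1/2}\Big\|_p^p\\
\lesssim\mathbb E\,\Big\|\sum_k\pm\eta(4^{-k}L)f\Big\|^p_{\dot F^{p,2}_s}\lesssim\|f\|^p_{\dot F^{p,2}_s}.
\end{multline*}
Since $\psi_k^3h=\sum_j\psi_kP_{k+j}\psi_k^2h$, it follows that for every $j_0$
\[
\|h\|_{H^p_L}\le C_{j_0}\|f\|_{\dot F^{p,2}_s}+C2^{-\eps j_0}\|h\|_{H^p_L}.
\]

The same estimate holds, uniformly in $N$, when $h$ is replaced by
\[
h_N=c\int_{1/N}^N\psi(\tau^2L)h\,\frac{d\tau}\tau=c\,\pi_{\psi_+,L}\big(\tau^{-s}1_{[1/N,N]}(\tau)f\big).
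\]
Here $c$ is chosen so that $h_N\to h$ in $L^2$. By (F3), $\|h_N\|_{H^p_L}$ is finite, so the last term can be absorbed. Letting $N\to\infty$ gives \eqref{cgoal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{direct}]
By Lemma \ref{adm} and Propositions \ref{nec} and \ref{calc}, only the formula for $\cR(L)$ remains to be proved. The case $p=2$ is the Kato estimate.

Let $s=1$ and $p>2$. If $p<q_+(L)$, then \eqref{ident} is \eqref{riesz}. Suppose that \eqref{ident} held for some $p\ge q_+(L)$. Interpolation of $\Phi$ would give \eqref{one} for $(L,\Delta)$ at the exponent $q_+(L)$, where $H^p_L=L^p$. This contradicts (F4). (This case is also contained in \cite{AE}.)

By \eqref{dual}, it remains to treat $p<2$ and $s>-1$. We must show that $(s,1/p)\in\cR(L)$ if and only if $-s<\sigma_{L^*}(1-1/p)$. Sufficiency is Proposition \ref{suff}.

Conversely, let $(s,1/p)\in\cR(L)$. By Proposition \ref{suff}, $\Delta^{s/2}L^{-s/2}$ is bounded from $H^{p_1}_L$ to $H^{p_1}$ for all $p_1$ near $p$. It is an isomorphism for $p_1=p$. We realize both scales in tent spaces as in (F3), and use the quasi-Banach form of \v Sne\u\i berg's theorem \cite{KM}, \cite[Section 8]{KMM}. It says that an operator bounded on a complex interpolation scale, and invertible at an interior parameter, is invertible at nearby parameters, with consistent inverses. We obtain \eqref{one} for $(\Delta,L)$, some exponent $p_1<p$ and all $h\in\cZ$. Density and Fatou's lemma extend it to all $h\in L^2$.

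Thus $(s,1/p_1)\in\cR(L)$, and $-s\le\sigma_{L^*}(1-1/p_1)$ by Propositions \ref{calc} and \ref{nec}. Since $-s<1$ and $\sigma_{L^*}$ is strictly increasing where it is less than $1$, we conclude that $-s<\sigma_{L^*}(1-1/p)$.
\end{proof}

\section{A neutral shell.}\label{s4}

From now on $z:=x_1+ix_2$, $Q_0:=[-1/2,1/2]^n$ and $B_r:=B(0,r)$. A \emph{solution for $A$} is a weak solution of $\dv A\nabla u=0$.

\begin{proposition}\label{shell}
Let $0<b<n/2$. For every integer $J\ge3$ and every $\Lambda\in[1,e^{bJ}]$ there is a smooth elliptic matrix $A$, equal to $I$ outside $\{r_0<|x|<1/4\}$, where $r_0=c_ne^{-J}$, with $|\nabla A|\le C/|x|$ and with the following properties. Its ellipticity constants and the constant $C$ depend only on $n$ and $b$.
\begin{enumerate}
\item[(i)] Every linear function on $\{|x|>1/4\}$ extends to a solution for $A$, and also to a solution for $A^*$, each of which is linear in $B_{r_0}$. The extension of $z$ for $A$ equals $\Lambda z$ in $B_{r_0}$.
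\item[(ii)] Change $A$ inside $B_{r_0}$ arbitrarily, keeping the ellipticity constants. Suppose that $U$ is a solution for the new matrix which agrees outside $B_{r_0}$ with the extension of $z$. Then for every solution $u$ in $Q_0$ there is $\alpha\in\CC$ such that
\[
|\alpha|\le C[u]_{Q_0},\qquad[u-\alpha U]_{B_{r_0}}\le Ce^{-J}[u]_{Q_0}.
\]
For solutions of the adjoint equation the same holds with $\alpha=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We build the matrix at a convenient scale and dilate it at the end. Write $x=e^t\omega$ with $\omega\in S=S^{n-1}$. Let $\nabla_S$ be the spherical gradient, and let $\Delta_S\ge0$ be the spherical Laplacian. Put
\[
K:=-i(x_1\partial_2-x_2\partial_1),\qquad\cN:=\Delta_S-(n-1)K .
\]
The operator $K$ is symmetric on $L^2(S)$ and commutes with $\Delta_S$, and $|Ku|\le|\nabla_Su|$ pointwise.

A joint eigenfunction of degree $l$ has a $K$-eigenvalue $k\in\mathbb Z$ with $|k|\le l$. Its $\cN$-eigenvalue is the integer $l(l+n-2)-(n-1)k\ge l(l-1)$. Hence the kernel of $\cN$ is spanned by $1$ and $Y:=z/|x|$, and $\cN\ge1$ on the orthogonal complement.

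We define $A$ by $A\nabla u\cdot\overline{\nabla v}=e^{-2t}\fa(u,v)$, where $\fa$ has the form
\begin{equation}\label{form}
\fa(u,v)=a_1u_t\bar v_t+a_2Ku\,\bar v_t+a_3u_t\overline{Kv}+a_4Ku\,\overline{Kv}+a_5\nabla_Su\cdot\overline{\nabla_Sv}
\end{equation}
with $a_i=a_i(t)$. The equation is $\iint\fa(u,v)\,e^{(n-2)t}\,dt\,d\omega=0$. It decouples along the joint eigenspaces of $\Delta_S$ and $K$, and so does its adjoint. The identity matrix corresponds to $\mathfrak e(u,v)=u_t\bar v_t+\nabla_Su\cdot\overline{\nabla_Sv}$.

\step{I} \emph{The coefficients.}
Take smooth cut-offs $0\le\chi_1,\chi_2\le1$, with derivatives bounded independently of $J$. We require that $\chi_1=1$ on $[-J,0]$ and is supported in $(-J-1,1)$, and that $\chi_2=1$ on $[-J-1,1]$ and is supported in $(-J-2,2)$. Choose $b'\in[0,b]$ with $\exp(b'\int\chi_1)=\Lambda$, and put
\[
\lambda:=1-b'\chi_1,\qquad\kappa:=2\lambda+n-2\ge n-2b>0,\qquad D:=\partial_t-\lambda K,
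\]
\[
\vartheta:=\chi_2\sin t,\qquad m:=\vartheta'+(n-2)\vartheta .
\]
For a large constant $T$, to be chosen, let $\fa:=(1-\chi_2)\mathfrak e+\chi_2\fa_0+iT\fa_1$, where
\begin{align*}
\fa_0(u,v)&:=\tfrac1nDu\,\overline{Dv}+Ku\,\overline{Dv}-Du\,\overline{Kv}+\tfrac\kappa{n-1}\nabla_Su\cdot\overline{\nabla_Sv},\\
\fa_1(u,v)&:=(n-1)\vartheta\,(Ku\,\bar v_t+u_t\overline{Kv})+m\,\nabla_Su\cdot\overline{\nabla_Sv}.
\end{align*}
The form $\fa_1$ is Hermitian, and $\re\fa_0(u,u)=\frac1n|Du|^2+\frac\kappa{n-1}|\nabla_Su|^2$. Hence $\fa$ is elliptic, with a lower bound independent of $T$, $J$ and $\Lambda$. Integration by parts in $t$ gives
\begin{equation}\label{filter}
\iint\fa_1(u,v)\,e^{(n-2)t}\,dt\,d\omega=\int m(t)\,(\cN u,v)_{L^2(S)}\,e^{(n-2)t}\,dt .
\end{equation}

Let $f'=\lambda f$, with $f=e^t$ for $t\ge1$. Then $f=\Lambda e^t$ for $t\le-J-1$. For a test function $v$, put $\bar\phi=\int_SY\bar v$. Since $D(fY)=0$, we have
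\[
\int_S\fa_0(fY,v)=f\bar\phi'+(\lambda+n-2)f\bar\phi=e^{-(n-2)t}\big(e^{(n-2)t}f\bar\phi\big)'.
\]
The same identity holds for $\mathfrak e$ wherever $\chi_2\ne1$, because $\lambda=1$ there. Together with \eqref{filter} and $\cN Y=0$, this shows that $fY$ is a solution. It equals $z$ for $t\ge1$ and $\Lambda z$ for $t\le-J-1$.

\step{II} \emph{The other linear functions.}
Let $Y_k$ have degree one and $KY_k=kY_k$, where $k\in\{0,\pm1\}$. For a form \eqref{form}, the function $f_kY_k$ is a solution exactly when
\[
g_k:=a_1f_k'+ka_2f_k\quad\text{satisfies}\quad g_k'+(n-2)g_k=ka_3f_k'+\big(k^2a_4+(n-1)a_5\big)f_k .
\]
Take the solution with $f_k=e^t$ for $t\le-J-2$. Up to a positive factor, $g_k\bar f_k$ is the integral of $A\nabla u\cdot\overline{\nabla u}$ over $B_{e^t}$, where $u=f_kY_k$. So $f_k\ne0$, and $Z_k:=g_k/f_k$ has positive real part. (If $n=2$ there is no $Y_0$, and we put $Z_0\equiv1$.)

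For $t\ge2$, the function $f_k$ is a combination of $e^t$ and $e^{(1-n)t}$. Therefore
\[
Z_k(t)=\frac{1-(n-1)c_ke^{-n(t-2)}}{1+c_ke^{-n(t-2)}},\qquad|c_k|=\Big|\frac{1-Z_k(2)}{n-1+Z_k(2)}\Big|\le1 .
\]
By Step I, $Z_1=1$ for $t\ge2$.

Let $H\ge3$. Let $\zeta$ be a fixed smooth step from $1$ near $t=H$ to $0$ near $t=H+1$. Put $\tilde Z_k=1+\zeta(Z_k-1)$ and $W_k=\tilde Z_k'+\tilde Z_k^2+(n-2)\tilde Z_k$. On $[H,H+1]$ we redefine the coefficients by $a_1=1$, $a_2=0$ and
\[
a_5=\frac{W_0}{n-1},\qquad a_3=\frac{W_1-W_{-1}}{\tilde Z_1+\tilde Z_{-1}},\qquad a_4=W_1-W_0-a_3\tilde Z_1 .
\]
Then $W_k=ka_3\tilde Z_k+k^2a_4+(n-1)a_5$ for all three values of $k$. This is the Riccati form of the equation above, so the new solutions satisfy $f_k'=\tilde Z_kf_k$ on this interval.

The new coefficients equal those of $\mathfrak e$ near both endpoints. They differ from them by $O(e^{-nH})$ in $C^1$, with a constant depending only on $n$. We fix $H=H(n)$ so large that ellipticity is preserved. Now each $f_k$ is a nonzero multiple of $e^t$ for $t\ge H+1$, and $f_1$ has not changed.

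Let $f_k^*,g_k^*$ be the corresponding functions for $A^*$. Green's identity gives $g_k\overline{f_k^*}=f_k\overline{g_k^*}$. Hence $f_k^*$ is also a nonzero multiple of $e^t$ for $t\ge H+1$. After the dilation that takes the radius $e^{H+1}$ to $1/4$, this proves (i). We stay at the original scale for the proof of (ii).

\step{III} \emph{The choice of $T$.}
For $-J<t<0$ we have $\fa=\fa_0+iT\fa_1$, the number $\lambda$ is constant, and $m=\cos t+(n-2)\sin t$. Let $u$ be a solution for $A$ or $A^*$ in this annulus. Write
\[
u=u_0(t)+u_1(t)Y+w,\qquad w(t,\cdot)\perp1,Y .
\]
For $0\le j\le J-1$, let $I_j=[-j-1,-j]$ and
\[
E_j(v):=e^{-(n-2)j/2}\|v\|_{L^2(I_j\times S)}.
\]
We claim that, for any $\eta>0$ and all $T\ge T(n,b,\eta)$,
\begin{equation}\label{three}
E_j(w)\le\eta\,\big(E_{j-1}(w)+E_{j+1}(w)\big),\qquad1\le j\le J-2 .
\end{equation}

Let $\zeta(t)$ be a cut-off equal to $1$ on $I_j$ and supported in $I^*=I_{j-1}\cup I_j\cup I_{j+1}$. Put $X=\|w\|^2_{L^2(I^*\times S)}$. Test the equation with $e^{-(n-2)t}\zeta^2w$. By \eqref{filter}, the term containing $T$ is purely imaginary. The real part therefore gives
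\[
\iint\zeta^2(|w_t|^2+|\nabla_Sw|^2)\le CX,
\]
with $C$ independent of $T$. Next test with $e^{-(n-2)t}m\zeta^2w$. Using $\cN\ge1$ and the previous bound, we get
\[
T\iint m^2\zeta^2|w|^2\le CX .
\]
The first bound also gives $\sup_{t\in I_j}\|w(t)\|^2_{L^2(S)}\le CX$. The set $\{t\in I_j:|m(t)|<\delta\}$ has measure $O(\delta)$. Hence
\[
\|w\|^2_{L^2(I_j\times S)}\le C(\delta+\delta^{-2}T^{-1})X .
\]
Choosing first $\delta$ and then $T$, we obtain \eqref{three}.

We fix $T$ so that $2\eta=e^{-n}$. All ellipticity constants are now fixed. The discrete maximum principle applied to \eqref{three} gives
\begin{equation}\label{perp}
E_j(w)\le e^{-nj}E_0(w)+e^{-n(J-1-j)}E_{J-1}(w).
\end{equation}

\step{IV} \emph{Proof of} (ii).
Now $u$ is a solution in the whole ball $B_1$, for the modified matrix or its adjoint. Test with radial functions that are constant for $t\le-J$. Since $Ku$ has mean zero on spheres, we find that $u_0$ is constant. We subtract this constant.

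By \eqref{filter}, the equation for $u_1$ involves only $\fa_0$. With $D=\partial_t-\lambda$, it reads
\[
D(D+\kappa+2n)u_1=0\quad\text{for }A,\qquad(D-2n)(D+\kappa)u_1=0\quad\text{for }A^* .
\]
Thus $u_1=c_+e^{\lambda_+t}+c_-e^{\lambda_-t}$, where $\lambda_+-\lambda_-=\kappa+2n$ and
\[
\lambda_-+\tfrac{n-2}2\le\lambda-\kappa+\tfrac{n-2}2=-\tfrac\kappa2 .
\]
The two exponentials are uniformly linearly independent on unit intervals.

For $A$ we have $\lambda_+=\lambda$. We put $v=u-\alpha U$, with $\alpha$ chosen to cancel $c_+$. Then $|\alpha|\lesssim E_0(u)\lesssim\|\nabla u\|_{L^2(B_1)}$. Also $\|\nabla U\|_{L^2(B_1)}\lesssim1$, by Caccioppoli's inequality. For $A^*$ we have $\lambda_+=\lambda+2n\ge2$, and we put $v=u$. In both cases, \eqref{perp} and the formula for $u_1$ give
\begin{equation}\label{twosided}
E_j(v)\le Ce^{-(n/2+1)j}E_0(v)+Ce^{-\kappa(J-1-j)/2}E_{J-1}(v).
\end{equation}

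The function $v$ has mean zero on the spheres of the annulus. So the inequalities of Poincar\'e and Caccioppoli give
\[
E_j(v)\lesssim\|\nabla v\|_{L^2(B_{e^{-j}})},\qquad\|\nabla v\|_{L^2(B_{e^{-j-1}})}\lesssim E_j(v).
\]
In particular $E_{J-1}(v)\lesssim E_j(v)$ for every $j$. Use \eqref{twosided} with $j=J-1-j_0$, where $j_0=j_0(n,b)$ is so large that the last term can be absorbed. (If $J\le j_0$, take $j=0$ in the preceding inequality instead.) We obtain $E_{J-1}(v)\lesssim e^{-(n/2+1)J}E_0(v)$. Consequently $[v]_{B_{e^{-J}}}\lesssim e^{-J}[u]_{B_1}$, which is (ii) after dilation.
\end{proof}

Let $A$ be smooth. Call a cube $Q$ \emph{neutral} if $A=I$ near $\partial Q$ and every affine function can be corrected by an element of $C_0^\infty(\operatorname{int}Q)$ to a solution for $A$, and likewise to a solution for $A^*$.

\begin{lemma}\label{lip}
Suppose that, in $B(x,R)$, the matrix $A$ equals $I$ outside a family of non-overlapping neutral cubes of side at most $\eps$. Then every solution $u$ in $B(x,R)$ satisfies
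\[
\la\nabla u\ra_r(x)\le C\la\nabla u\ra_R(x),\qquad\eps\le r\le R,
\]
where $C$ depends only on $n$ and ellipticity.
\end{lemma}

\begin{proof}
Let $Q\subset B(x,R)$ be one of the cubes. Let $X$ be the solution for $A^*$ that corrects $\xi\cdot x$. The field $A^*\nabla X-\xi$ is divergence free and compactly supported in $Q$. Hence
\[
\int_QA\nabla u\cdot\bar\xi=\int_QA\nabla u\cdot\overline{\nabla X}=\int_Q\nabla u\cdot\overline{A^*\nabla X}=\int_Q\nabla u\cdot\bar\xi .
\]
That is, $(A-I)\nabla u$ has mean zero on $Q$.

Take $x=0$ and $4\sqrt n\,\eps\le r\le R$. Let $G$ be the restriction of $(A-I)\nabla u$ to the cubes that meet $B_{r/4}$, and put $w=\Delta^{-1}\dv G$. By Poincar\'e's inequality on each cube,
\[
\|w\|_2\le\|G\|_{\dot W^{-1,2}}\lesssim\eps\|\nabla u\|_{L^2(B_{r/2})}.
\]
Moreover, $u-w$ is harmonic in $B_{r/4}$.

Let $E(r)$ be the minimum of $r^{-1}\la u-l\ra_r(0)$ over affine functions $l$. Let $a(r)=|\nabla l|$ for the minimizer. By Caccioppoli's inequality, $[u]_{B_{r/2}}\lesssim E(r)+a(r)$. Interior estimates for harmonic functions give, for small $\tau$,
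\[
E(\tau r)\le C\tau E(r)+C_\tau\frac\eps r\big(E(r)+a(r)\big),\qquad a(\tau r)\le a(r)+C_\tau E(r).
\]
Fix $\tau$ with $C\tau\le1/2$. Then $V=a+2C_\tau E$ satisfies $V(\tau r)\le(1+C\eps/r)V(r)$. The product of these factors over the radii $\tau^kR\ge4\sqrt n\,\eps$ is bounded. Since $V(R)\lesssim[u]_{B_R}$, the lemma follows.
\end{proof}

\section{Operators with prescribed profiles.}\label{s5}

We first record how estimates for solutions pass to the semigroup.

\begin{lemma}\label{local}
Let $2\le q<\infty$ and $\gamma\ge0$. Suppose that, for almost every $x$ and all $r\le R$, solutions of $Lu=0$ in $B(x,R)$ satisfy
\[
\la\nabla u\ra_r(x)\le w(x,r,R)\,\la\nabla u\ra_R(x).
\]
Suppose also that $(\fint_Bw(\cdot,r,R)^q)^{1/q}\le C(R/r)^\gamma$ for all balls $B$ of radius $R$. Then $\sigma_L(1/q)\ge1-\gamma$. If $\gamma=0$, then $q_+(L)\ge q$.
\end{lemma}

\begin{proof}
Put $|g|_k=\|\la g\ra_{2^{-k}}\|_q$. Covering $\RR^n$ by balls of radius $R$, we see that $\|w(\cdot,r,R)\la g\ra_R\|_q\lesssim(R/r)^\gamma\|\la g\ra_R\|_q$.

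Let $u$ be in the domain of $L$. Fix $x$, and let $v_k$ be the solution in $B(x,2^{-k})$ with the boundary values of $u$. Then
\[
\la\nabla(u-v_k)\ra_{2^{-k}}(x)\lesssim2^{-k}\la Lu\ra_{2^{-k}}(x).
\]
On $B(x,2^{-j})$ write $u=v_0+\sum_{k=1}^j(v_k-v_{k-1})+(u-v_j)$. Apply the hypothesis to $v_0$ and to each $v_k-v_{k-1}$, and take $L^q$ norms in $x$. This gives the first of the estimates
\[
|\nabla u|_j\lesssim2^{j\gamma}\Big(|\nabla u|_0+\sum_{k=0}^j2^{-k(1+\gamma)}|Lu|_k\Big),\qquad
|u|_j\lesssim|u|_0+\sum_{k=0}^j2^{-k}|\nabla u|_k .
\]
The second follows from Poincar\'e's inequality.

Now let $\|f\|_2=1$ and $u_i=L^ie^{-L}f$. Then $|u_i|_0+|\nabla u_i|_0\le C_i$. By the two estimates, a bound $|u_{i+1}|_k\lesssim2^{k\delta}$ for all $k\ge0$ implies
\[
|u_i|_k+|\nabla u_i|_k\lesssim2^{k\max\{\gamma,\,\delta-1/2\}} .
\]
Starting from $|u_{n+1}|_k\lesssim2^{kn/2}$, we arrive at $|\nabla u_0|_k\lesssim2^{k\gamma}$.

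Hence $\|P_ju_0\|_q\lesssim2^{-j(1-\gamma)}$ for $j\ge0$. For $j<0$, Bernstein's inequality gives $\|P_ju_0\|_q\lesssim2^{jd}$. We may assume $1-\gamma\ge-d$, and then \eqref{profile} holds at $t=1$ with $s=1-\gamma$. If $\gamma=0$, Fatou's lemma also gives $\|\nabla u_0\|_q\lesssim1$. The hypotheses are invariant under dilations, so these bounds hold for all $t$ with the appropriate scaling. For the last assertion we use (F4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
Put $b_0=n/\min\{q_1,q_2\}<n/2$, and fix $b\in(b_0,n/2)$. We use the shells of Proposition \ref{shell}, with a large $J$ to be fixed in Step II. Let $M$ be the least integer with $M\ge2\sqrt n/r_0$. Then $M^{-1}Q_0\subset\overline{B_{r_0/4}}$ and $M\approx e^J$. In particular $M^{b_0}\le e^{bJ}$ when $J$ is large.

\step{I} \emph{The construction.}
A \emph{tree} is specified by a number $\beta\in[0,b_0]$ and integers $0=k_0<k_1<\dots<k_N$, with $N\ge1$. Its only cell of generation $0$ is a unit cube. A cell $Q$ of generation $j$ has side $M^{-k_j}$. If $j<N$, its children are the cubes of side $M^{-k_{j+1}}$ that tile the concentric cube $M^{-1}Q$.

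In every cell $Q$ we place a translated and dilated copy of the shell with $\Lambda=M^\beta$. The \emph{core} of $Q$ is the concentric ball of radius $r_0\ell(Q)$. The shells are disjoint, and we put $A=I$ off their union. The descendants of order $i$ of a cell $Q$ have total volume at most $M^{-ni}|Q|$, with equality if they exist.

Every cell is neutral. This follows by induction from the last generation: take the solution given by Proposition \ref{shell}(i), which is affine in the core, and correct it in each child. Let $U_Q$ be the solution for $A$ obtained in this way from $z$. By Caccioppoli's inequality, and by construction,
\begin{equation}\label{amp}
[U_Q]_Q\lesssim1,\qquad\nabla U_Q=\Lambda\nabla U_{Q'}\ \text{ on every child }Q'\text{ of }Q .
\end{equation}

Given an admissible pair $(\sigma,q_0)$, where $q_0$ is $q_1$ or $q_2$, we use the following trees, each with every depth $N$.
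\begin{enumerate}
\item[(1)] For every rational $y_0>0$ with $\sigma(y_0)<1$, write a supporting line of $\sigma$ at $y_0$ as $y\mapsto1-\theta(\beta-ny)$. By admissibility, $0<\theta\le1$ and $0<\beta\le n/q_0$. We take this $\beta$, and $k_j=\lfloor j/\theta\rfloor$.
\item[(2)] We also take $\beta=n/q_0$ and $k_j=j^2$.
\end{enumerate}
Place the countably many trees belonging to $(\sigma_1,q_1)$ in distinct cubes of the unit lattice. Place those belonging to $(\sigma_2,q_2)$ in the remaining cubes, but with the \emph{adjoint} matrices. Repetitions are allowed, so that all cubes are used. The resulting matrix $A$ is smooth and uniformly elliptic on $\RR^n$.

Passing to $A^*$ exchanges the two families. So it suffices to prove $\sigma_L=\sigma_1$ and $q_+(L)=q_1$. Put $\Lambda(x)=M^\beta$ if $x$ lies in a tree of the first family with parameter $\beta$, and $\Lambda(x)=1$ otherwise.

\step{II} \emph{Chains of cells.}
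Let $Q'$ be a child of a cell $Q$ of the first family, and let $u$ be a solution in $Q$. Apply Proposition \ref{shell}(ii), and then Lemma \ref{lip} in the ball of radius $r_0\ell(Q)/2$ about the center of $Q'$. We obtain
\[
u=\alpha U_Q+v,\qquad|\alpha|\le C[u]_Q,\qquad[v]_{Q'}\le Ce^{-J}[u]_Q,
\]
where $C$ depends only on $n$ and $b$. We fix $J$ so large that $Ce^{-J}\le1/2$. From now on, constants may depend on $J$.

Iterate this along a chain $Q_1\supset\dots\supset Q_\nu$ of consecutive generations. On $Q_\nu$ we get $u=\sum_{i<\nu}\alpha_iU_{Q_i}+v_\nu$, with $|\alpha_i|\lesssim2^{-i}[u]_{Q_1}$ and $[v_\nu]_{Q_\nu}\le[u]_{Q_1}$. By \eqref{amp},
\begin{equation}\label{chain}
[u]_{Q_\nu}\le C\Lambda^\nu[u]_{Q_1},
\end{equation}
with $C$ independent of $\nu$ and of the tree. In the second family all $\alpha_i$ vanish, and \eqref{chain} holds with $\Lambda=1$.

\step{III} \emph{A pointwise estimate.}
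Let $x$ lie on the boundary of no cell. Let $\nu=\nu(x,r,R)$ be the number of cells that contain $x$ and have side in $[r,R]$. We claim that solutions in $B(x,R)$ satisfy
\begin{equation}\label{point}
\la\nabla u\ra_r(x)\le C\Lambda(x)^{\nu}\la\nabla u\ra_R(x).
\end{equation}

Suppose first that no cell containing $x$ has side in $(r,R)$. We show that \eqref{point} then holds without the factor $\Lambda(x)^\nu$. If $r\ge1$, this is Lemma \ref{lip} for the unit cubes. Otherwise, let $Q$ be the smallest cell containing $x$ with $\ell(Q)\ge R$, and let $x_Q$ be its center. At the cost of a constant we may assume $R\le r_0\ell(Q)/8$. There are two cases.
\begin{itemize}
\item Suppose that $Q$ has children, of side $\eps$, and that $|x-x_Q|<r_0\ell(Q)/2$. Then $B(x,R)$ lies in the core, and Lemma \ref{lip} covers the radii larger than $\eps$. If $x$ lies in a child, then $r\ge\eps$. If it does not, then $u$ is harmonic in $B(x,\min\{R,\eps/4\})$, which covers the smaller radii.
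\item Otherwise $B(x,R)$ meets no child of $Q$, and $A=I$ on $B(x,R)\setminus Q$. So $|\nabla A|\le C/\ell(Q)$ on $B(x,R)$, and the Schauder estimate applies.
\end{itemize}

Using this special case at most four times proves \eqref{point} when $\nu\le3$. Otherwise, let $Q_1\supset\dots\supset Q_\nu$ be the cells counted by $\nu$. Then
\[
B\big(x,r_0\ell(Q_{\nu-1})/2\big)\subset Q_{\nu-1},\qquad Q_2\subset B\big(x,\sqrt n\,\ell(Q_2)\big)\subset B(x,R).
\]
Use the special case twice at each end, and \eqref{chain} in the middle. This gives
\[
\la\nabla u\ra_r(x)\lesssim[u]_{Q_{\nu-1}}\lesssim\Lambda(x)^\nu[u]_{Q_2}\lesssim\Lambda(x)^\nu\la\nabla u\ra_R(x).
\]

\step{IV} \emph{The inequalities $\sigma_L\ge\sigma_1$ and $q_+(L)\ge q_1$.}
Let $w=\Lambda(x)^{\nu(x,r,R)}$, $h=\log_M(R/r)$ and $2\le q<\infty$. We have $\nu\le\bar\nu$, where $\bar\nu=\theta h+2$ in a tree of type (1), and $\bar\nu=\sqrt h+1$ in a tree of type (2).

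Let $B$ be a ball of radius $R$. The maximal cells of side at most $R$ that meet $B$ do not overlap, and they lie in a fixed multiple of $B$. Outside them, $w=1$ on $B$. In such a cell $Q$, the points with $\nu=i+1$ lie in descendants of order $i$. Hence, in the first family,
\[
\fint_Qw^q\lesssim\sum_{0\le i\le\bar\nu}M^{(\beta q-n)i}.
\]
In the second family $w=1$.

If $q<q_1$, then $\beta q-n\le n(q/q_1-1)<0$, and the sum is bounded uniformly over all trees. For general $q$, trees of type (1) satisfy $\theta(\beta-n/q)\le1-\sigma_1(1/q)$, since a supporting line lies above $\sigma_1$. So, for trees of either type and every $\eps>0$, the sum is at most $C_\eps(R/r)^{q(1-\sigma_1(1/q)+\eps)}$. Lemma \ref{local} now gives $q_+(L)\ge q_1$, and $\sigma_L\ge\sigma_1$ on $(0,1/2]$.

\step{V} \emph{The opposite inequalities.}
Take a tree of the first family, of depth $N$, and translate it to $Q_0$. Fix $\phi\in C_0^\infty(\operatorname{int}Q_0)$ with $\phi=1$ on $B_{1/3}$, and put $g=\phi U_{Q_0}$. Outside $B_{1/4}$ we have $U_{Q_0}=z$ and $A=I$ on $Q_0$. Hence $L^kg=\Delta^k(\phi z)$ for all $k\ge1$. By \eqref{amp}, $\|(1+L)^ng\|_2\le C$, uniformly over all trees. Also,
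\[
g=\frac1{(n-1)!}\int_0^\infty t^{n-1}e^{-t}e^{-tL}(1+L)^ng\,dt .
\]
So \eqref{profile} and (F4) give, uniformly over all trees,
\begin{equation}\label{gbound}
\|g\|_{\dot B^{q,\infty}_s}\le C\ \text{ if }-d\le s<\sigma_L(1/q),\qquad\|\nabla g\|_q\le C\ \text{ if }2\le q<q_+(L).
\end{equation}

The cells of generation $N$ have total volume $M^{-nN}$. In each such cell $Q$, outside the concentric ball of radius $\ell(Q)/4$, we have $\nabla g=M^{\beta N}\nabla z$. Let $\varphi_r$ be a standard mollifier of radius $r=M^{-k_N}/100$. Then
\begin{equation}\label{glow}
M^{(\beta-n/q)N}\lesssim\|\varphi_r*\nabla g\|_q .
\end{equation}

The right side of \eqref{glow} is at most $\|\nabla g\|_q$. For the trees of type (2), we let $N\to\infty$ in \eqref{gbound} and \eqref{glow}. This shows that $q<q_+(L)$ implies $n/q_1\le n/q$. Thus $q_+(L)\le q_1$.

For $s<1$, the right side of \eqref{glow} is also at most $Cr^{s-1}\|g\|_{\dot B^{q,\infty}_s}$. Take the trees of type (1) belonging to $y_0=1/q$, and let $N\to\infty$. Since $k_N\le N/\theta$, every $s\in[-d,\sigma_L(y_0))$ satisfies
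\[
1-s\ge\theta(\beta-ny_0)=1-\sigma_1(y_0).
\]
Thus $\sigma_L(y_0)\le\sigma_1(y_0)$ at every rational $y_0>0$ with $\sigma_1(y_0)<1$. Both functions are continuous and at most $1$. Together with Step IV, this proves $\sigma_L=\sigma_1$.
\end{proof}

\section{Classification of regions and of critical exponents.}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{direct} and \ref{inverse}, it suffices to show that the sets satisfying (a) and (b) are exactly the sets $\cR(\sigma_1,q_1;\sigma_2,q_2)$.

A set of the latter form satisfies (a), because the $\sigma_i$ are concave and continuous and equal $1$ on $[1/q_i,\infty)$. Property (b) follows from three facts. First, $\sigma_i(y-\delta)\ge\sigma_i(y)-n\delta$ for $\delta>0$. Second, this inequality is strict if $y>1/q_i$. Third, it is an equality if $y\le0$.

Conversely, let $\cR$ satisfy (a) and (b). For $0<y\le1/2$, let $I_y=\{s:(s,y)\in\cR\}$. If $s\in I_y$, the segment from $(s,y)$ to $(-1,1/2)$ contains a point $(s',y')$ with $s'-ny'=-1-ny$. So $-1\in I_y$, by (b).

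It follows from (a) that $I_y$ is nonempty exactly on an interval $(y_*,1/2]$, and that $1\in I_y$ exactly on an interval $(1/q_1,1/2]$ with $q_1>2$. On $(y_*,1/2]$ put $\sigma_1(y)=\sup I_y$. Then $I_y=[-1,1]$ for $y>1/q_1$, and $I_y=[-1,\sigma_1(y))$ otherwise.

The function $\sigma_1$ is concave. By (b), its slopes are at most $n$, and $\sigma_1(y_*+)=-1$ if $y_*>0$. Continue it with slope $n$ to the left of $y_*$, and by $1$ to the right of $1/2$. This gives an admissible pair $(\sigma_1,q_1)$ that describes $\cR$ for $y\le1/2$. The reflection $(s,y)\mapsto(-s,1-y)$ gives in the same way a pair $(\sigma_2,q_2)$ that describes $\cR$ for $1/2\le y<1$.

Finally, a set satisfying (a) and (b) is determined by its part with $y<1$. Indeed, it contains $(s,1)\in\cS$ if and only if it contains $(s-n\delta,1-\delta)$ for all small $\delta>0$. Its points with $y>1$ are then determined by (b). Hence $\cR=\cR(\sigma_1,q_1;\sigma_2,q_2)$.
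\end{proof}

\begin{proof}[Proof of Corollary \ref{exponents}]
By Theorem \ref{direct} and Proposition \ref{nec}, $1/p_+(L)$ is the larger of $0$ and the zero of $\sigma_L$, and
\[
\sigma_{L^*}\big(1-1/p_-(L)\big)=0,\qquad\sigma_{L^*}\big(1-1/r_-(L)\big)=-1 .
\]
By Theorem \ref{inverse}, we only have to find the values that admissible pairs allow. The pairs $(q_+,p_+)$ and $(r_-,p_-)$ can be treated separately.

The slopes of $\sigma_L$ are at most $n$, which gives the stated bound for $1/p_+$. If $p_+<\infty$, every pair satisfying that bound is attained: on $[0,1/q_+]$ use the line through $(1/p_+,0)$ and $(1/q_+,1)$. If $p_+=\infty$, take $\sigma=1$ on $[0,\infty)$.

The zero $y_1=1-1/p_-$ of an admissible function ranges over $[-1/n,\,1/2-1/n)$. If $y_1\le0$, the slope to the left of $y_1$ is $n$, and $1/r_-=1/p_-+1/n$.

Let $y_1>0$ and $m_0=1/(1/2-y_1)$. Define $\sigma^m(y)=\min\{1,m(y-y_1)\}$ for $y\ge0$, and continue it with slope $n$ for $y<0$. This function belongs to an admissible pair exactly when $m_0<m\le n$. By concavity, every admissible function with zero $y_1$ lies between $\sigma^n$ and one such $\sigma^m$ on $(-\infty,y_1]$.

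Hence the possible values of $1-1/r_-$ are the roots of $\sigma^m=-1$ for $m_0<m\le n$. This root is continuous and strictly increasing in $m$. It equals $y_1-1/n$ for $m=n$. As $m\downarrow m_0$, it tends to $2y_1-1/2$ if $y_1\ge1/4$, and to $-(1-m_0y_1)/n$ otherwise. Since $1-m_0y_1=(4-3p_-)/(2-p_-)$, these are the stated bounds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S. Armstrong and Z. Shen, \emph{Lipschitz estimates in almost-periodic homogenization}, Comm. Pure Appl. Math. 69 (2016), 1882--1923.

\bibitem{As} K. Astala, \emph{Area distortion of quasiconformal mappings}, Acta Math. 173 (1994), 37--60.

\bibitem{A} P. Auscher, \emph{On necessary and sufficient conditions for $L^p$-estimates of Riesz transforms associated to elliptic operators on $\RR^n$ and related estimates}, Mem. Amer. Math. Soc. 186 (2007), no. 871.

\bibitem{AE} P. Auscher and M. Egert, \emph{Boundary value problems and Hardy spaces for elliptic systems with block structure}, Birkh\"auser, 2023; arXiv:2012.02448.

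\bibitem{Kato} P. Auscher, S. Hofmann, M. Lacey, A. McIntosh and Ph. Tchamitchian, \emph{The solution of the Kato square root problem for second order elliptic operators on $\RR^n$}, Ann. of Math. 156 (2002), 633--654.

\bibitem{AH} P. Auscher and H. Hou, \emph{On well-posedness for parabolic Cauchy problems of Lions type with rough initial data}, arXiv:2406.15775.

\bibitem{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987), 803--847.

\bibitem{CMS} R. Coifman, Y. Meyer and E. M. Stein, \emph{Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. 62 (1985), 304--335.

\bibitem{CDMY} M. Cowling, I. Doust, A. McIntosh and A. Yagi, \emph{Banach space operators with a bounded $H^\infty$ functional calculus}, J. Austral. Math. Soc. Ser. A 60 (1996), 51--89.

\bibitem{F} J. Frehse, \emph{An irregular complex valued solution to a scalar uniformly elliptic equation}, Calc. Var. Partial Differential Equations 33 (2008), 263--266.

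\bibitem{HS} Z. Hashin and S. Shtrikman, \emph{A variational approach to the theory of the effective magnetic permeability of multiphase materials}, J. Appl. Phys. 33 (1962), 3125--3131.

\bibitem{HMM} S. Hofmann, S. Mayboroda and A. McIntosh, \emph{Second order elliptic operators with complex bounded measurable coefficients in $L^p$, Sobolev and Hardy spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011), 723--800; arXiv:1002.0792.

\bibitem{KMM} N. Kalton, S. Mayboroda and M. Mitrea, \emph{Interpolation of Hardy--Sobolev--Besov--Triebel--Lizorkin spaces and applications to problems in partial differential equations}, Contemp. Math. 445 (2007), 121--177.

\bibitem{KM} N. Kalton and M. Mitrea, \emph{Stability results on interpolation scales of quasi-Banach spaces and applications}, Trans. Amer. Math. Soc. 350 (1998), 3903--3922.

\bibitem{Sh} Z. Shen, \emph{Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators}, Ann. Inst. Fourier 55 (2005), 173--197.

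\bibitem{T} H. Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.

\end{thebibliography}

\end{document}
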